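# A short proof of Ionaş's formula for the $D_k$ gravitational instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionaş extended the Gibbons–Hawking Ansatz to hyperkähler 4-manifolds whose twistor space maps to $\mathcal O(4)$, and used it to write down the ALE and ALF metrics of type $D_k$. We give a short proof of both results. The Ansatz reduces to one identity for orthogonal polynomials. The residue theorem shows that the $D_k$ metrics are of this form, and their coefficients are the gradient of a single constraint.

## 1. Introduction

**Known results.** Kronheimer [K] constructed and classified the ALE spaces and identified their twistor spaces. The ALF spaces of type $D_k$ were conjectured by Ivanov and Roček [IR], using the generalized Legendre transform of Lindström and Roček [LR]. Cherkis and Kapustin [CK] derived their twistor spaces, and Chen and Chen [CC] proved that there are no others. Cherkis and Hitchin [CH] computed the metrics in two ways, by resultants and by a Kähler potential. Their method also applies to the ALE case [H3, §2].

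Ionaş [I] found a rotation-covariant normal form for such metrics (Proposition 2 of [I]). He then evaluated its five coefficients for the $D_k$ instantons (Proposition 3). His proof, the only one I know, has four stages:

1. differentiate the Kähler potential and simplify by block-matrix identities;
2. change frame, by computations described as "quite long and laborious" and not printed;
3. construct the twistor lines from Weierstrass sigma-functions and check their monodromy and reality;
4. choose contours for the Legendre transform and evaluate the integrals.

**What is new.** Theorems 1 and 2 below are these two propositions. The contribution is their proof. We observe that the entries of Ionaş's change of frame are the coefficients of two orthogonal polynomials. Stages 1 and 2 then reduce to identity (6) below. We never construct the twistor lines, and the $D_k$ argument needs no Kähler potential or Legendre transform. Two residue computations replace stage 3 and produce the contour. The five coefficients come from differentiating one real function.

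Several ingredients are known. Formula (2) is a form of the covariant expression for the 2-forms due to Dunajski and Mason [DM, §4]. Identity (6) is of classical Christoffel–Darboux type. The abelian integrals (13) occur in [CH], and we obtain them by the classical proof of Abel's theorem. Identity (14) is Hermite reduction.

Like [I], we start from the published description of the twistor space, stated in §3. We use no result of [I], and no previously known formula for the constraint, the twistor lines or the metric.

## 2. The Ansatz

### Conventions

Let $\mathcal P_n$ be the complex polynomials of degree at most $n$. For $p\in\mathcal P_n$ put $p^\dagger(\zeta)=\zeta^n\,\overline{p(-1/\bar\zeta)}$. A quartic $x=\sum_{m=-2}^2x_m\zeta^{2-m}$ is *real* if $x^\dagger=x$. A quadratic $r$ is *real* if $r^\dagger=-r$.

A unit quaternion $q$ acts on $\mathcal P_n$ by the spin-$n/2$ (Wigner) representation
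$$(R_qp)(\zeta)=(\bar\beta-\bar\gamma\zeta)^n\,p\Big(\frac{\beta\zeta+\gamma}{\bar\beta-\bar\gamma\zeta}\Big),\qquad \beta=q_0+iq_3,\quad\gamma=-q_2-iq_1 .$$
This action respects products and $\dagger$.

Combine three real 2-forms on a 4-manifold into
$$\omega(\zeta)=\tfrac12(\omega_1+i\omega_2)+\omega_3\zeta-\tfrac12(\omega_1-i\omega_2)\zeta^2 .$$
By [H1, Lemma 6.8], $(g,\omega)$ is hyperkähler exactly when $d\omega=0$ and at each point
$$\omega=-i\lambda\,\phi\wedge\phi^\dagger,\qquad g=\lambda\big(|\theta_1|^2+|\theta_2|^2\big).\tag{1}$$
Here $\theta_1,\theta_2$ is a complex coframe, $\lambda\ne0$ is real, and
$$\phi=\theta_2+\theta_1\zeta,\qquad\phi^\dagger=-\bar\theta_1+\bar\theta_2\zeta,\qquad|\theta|^2=\theta\otimes\bar\theta+\bar\theta\otimes\theta .$$
We allow either overall sign of $g$, as in [I]. The form $\omega$ determines $g$. Since $R_q$ is unitary on $\mathcal P_1$, the pair $(g,R_q\omega)$ again has the form (1).

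### Statement

Call a smooth real function $F$ on an open set of real quartics *admissible* if $\partial^2F/\partial x_m\partial x_n$ depends only on $m+n$. Write $\partial_p$ for the derivative in the direction $p\in\mathcal P_4$, extended complex-linearly. Put
$$\ell(p)=\partial_pF,\qquad\mu_n=\ell(\zeta^n),\qquad h_m=\overline{\partial F/\partial x_m}=\bar\mu_{2-m}.$$
Reality of $F$ gives $\bar\mu_n=(-1)^n\mu_{4-n}$. Define
$$D=\det(\mu_{i+j})_{0\le i,j\le2},\qquad H=\mu_1\mu_3-\mu_2^2=-|h_1|^2-h_0^2,$$
$$U=\begin{vmatrix}1&\zeta&\zeta^2\\ \mu_0&\mu_1&\mu_2\\ \mu_1&\mu_2&\mu_3\end{vmatrix},\qquad V=\zeta\begin{vmatrix}1&\zeta&\zeta^2\\ \mu_1&\mu_2&\mu_3\\ \mu_2&\mu_3&\mu_4\end{vmatrix}.$$
We write $\ell_t$ for $\ell$ applied in the variable $t$.

**Theorem 1.** *Let $F$ be admissible. On the hypersurface $\Sigma=\{F=0,\ D\neq0\}$, the forms*
$$\omega(\zeta)=i\,\ell_t\Big(\frac{dx(t)\wedge dx(\zeta)}{t-\zeta}\Big)\tag{2}$$
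*define a hyperkähler structure. If $F=\partial G/\partial x_0$ with $G$ admissible, this structure is the generalized Legendre transform of $G$.*

*Let $q$ be any unit quaternion, which may vary from point to point. Put $\chi=R_q^{-1}dx$, and mark with a ring the quantities formed from $\mathring\ell=\ell\circ R_q$. Wherever $\mathring H\ne0$, there is a unique complex coframe $\theta_1,\theta_2$ with*
$$\chi=\mathring U\phi+\mathring V\phi^\dagger,\tag{3}$$
*and in this coframe*
$$g=\lambda\big(|\theta_1|^2+|\theta_2|^2\big),\qquad\omega=R_q(-i\lambda\,\phi\wedge\phi^\dagger),\qquad\lambda=\mathring D\mathring H.\tag{4}$$

### Proof

Let $\mathcal B(t,\zeta)$ be the fraction in (2). It is a polynomial of degree at most three in each variable.

*Closedness.* Admissibility says that $\partial_{p_1}\partial_{p_2}F=\ell'(p_1p_2)$ for a linear functional $\ell'$ on $\mathcal P_8$. Hence $d\omega=i\,\ell'_t(dx(t)\wedge\mathcal B)$. This vanishes because $dx(t)\wedge dx(t)=0$.

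*Covariance.* On $\Sigma$ we have $\ell(dx)=dF=0$, so $\ell_t((t-\zeta)\mathcal B)=0$. Therefore
$$c(\zeta)\,\omega(\zeta)=i\,\ell_t\big(c(t)\mathcal B(t,\zeta)\big)\qquad\text{for all }c\in\mathcal P_1 .$$
In particular $\omega$ has degree at most two. Since $t-\zeta$ is invariant when $R_q$ acts on both variables, the identity also shows that $R_q^{-1}\omega$ is given by (2) with $\mathring\ell,\chi$ in place of $\ell,dx$.

Moreover $\mathring D=D$, because $D$ is the determinant of the bilinear form $\ell(c_1c_2)$ on $\mathcal P_2$. Since $\mathcal P_4$ is irreducible, at each point some $q$ gives $\mathring h_0\ne0$, and hence $\mathring H\neq0$. So it suffices to prove (3) and (4) at one point, with $q=1$ and $H\ne0$.

*The coframe.* The determinants defining $U$ and $V$ give
$$\ell(U)=\ell(\zeta U)=\ell(V)=\ell(\zeta V)=0,\qquad\ell(V/\zeta)=D.\tag{5}$$
Put $p^\sharp(\zeta)=\ell_t\big(\frac{p(t)-p(\zeta)}{t-\zeta}\big)$. We claim that
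$$U^\sharp V-UV^\sharp=-DH.\tag{6}$$
The left side is $\ell_t(K)$, where
$$K(t,\zeta)=\frac{U(t)V(\zeta)-V(t)U(\zeta)}{t-\zeta}$$
has degree at most two in each variable. By (5), $\ell_t((t^2-\zeta^2)K)=0$. So $\zeta^2\ell_t(K)=\ell_t(t^2K)$ has degree at most two, and $\ell_t(K)$ is constant. Since $K(t,0)=-HV(t)/t$, the constant is $-DH$. This proves (6).

By (6), $U$ and $V$ are coprime, and $V=H\zeta^3+\cdots$ has degree three. Hence $U,\zeta U,V,\zeta V$ are independent. By (5) they form a basis of the complexified tangent space $\ker\ell$. Thus $dx=U\phi+V\psi$, where the coefficients of the linear polynomials $\phi,\psi$ form the dual basis.

In $\mathcal P_3$ we have $U^\dagger=V$ and $V^\dagger=-U$. So $dx^\dagger=dx$ forces $\psi=\phi^\dagger$, which is (3).

Finally, $(\zeta p)^\sharp=\zeta p^\sharp+\ell(p)$, so (5) gives $(dx)^\sharp=U^\sharp\phi+V^\sharp\phi^\dagger$. Hence
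$$\omega=i\,(dx)^\sharp\wedge dx=i\,(U^\sharp V-UV^\sharp)\,\phi\wedge\phi^\dagger=-iDH\,\phi\wedge\phi^\dagger .$$
This has the form (1), which proves (4) and the hyperkähler property.

*Agreement with the Legendre transform.* That construction uses the complex coordinates $x_2$ and $\nu=iG_{x_1}$ on $\{G_{x_0}=0\}$. It sets
$$\omega(0)=d\nu\wedge dx_2,\qquad\omega_3=i\,d\partial\kappa,\qquad\kappa=G+i\nu x_1-i\bar\nu\bar x_1 .$$
Since $\partial\kappa=G_{x_2}dx_2+ix_1d\nu$, this says
$$\omega(\zeta)=i\,(dG_{x_1}+\zeta\,dG_{x_2})\wedge dx(\zeta)+O(\zeta^2).$$
Extend $\ell$ by $\ell(t^{2-m-n})=G_{x_mx_n}$, so that $dG_{x_n}=\ell_t(t^{-n}dx(t))$. Substituting $1/(t-\zeta)=t^{-1}+\zeta t^{-2}+O(\zeta^2)$ in (2) gives the same expression. Reality determines the coefficient of $\zeta^2$. ∎

### Ionaş's notation

In the notation of [I], we have $D=r_3(h)$, $H=H_0'$, and
$$U=H_0'+2H_{-1}\zeta+H_{-2}\zeta^2,\qquad V=H_2\zeta+2H_1\zeta^2+H_0'\zeta^3 .$$
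Write $\chi=\sum\chi_m\zeta^{2-m}$. Then (3) gives his second change of frame, namely
$$\chi_2=\mathring H_0'\theta_2,\qquad\chi_1=2\mathring H_{-1}\theta_2+\mathring H_0'\theta_1-\mathring H_2\bar\theta_1$$
and the conjugate equations.

He chooses $q$ so that $x=R_q\mathring x$ with $\mathring x=\frac\rho4(1+\zeta^4)-\frac32e_2\zeta^2$. Let $q^{-1}dq=\sigma_1\mathbf i+\sigma_2\mathbf j+\sigma_3\mathbf k$. Differentiating $R_q$ gives
$$\chi=d\mathring x+S\mathring x'-2S'\mathring x,\qquad S=-i(\sigma_1-i\sigma_2)+2i\sigma_3\zeta+i(\sigma_1+i\sigma_2)\zeta^2 .$$
This is his first change of frame:
$$\chi_2=\tfrac14d\rho-i\rho\sigma_3,\qquad\chi_1=-i\rho(\sigma_1+i\sigma_2)+3ie_2(\sigma_1-i\sigma_2).$$
So (4) is Proposition 2 of [I].

## 3. The $D_k$ metrics

### The twistor space

Let $M$ be an ALE or ALF gravitational instanton of type $D_k$, with complex structures $I_\zeta$. For the following description see [K] and [H2, §4] in the ALE case, and [CH, §2] and [CC, Theorem 1.2 and §2] in the ALF case.

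There are real quadratics $r_1,\dots,r_k$ with distinct squares, and a real constant $\alpha$, which is zero for ALE and nonzero for ALF. There are also holomorphic functions $x,z,Q$ on the part $M\times\mathbb C$ of the twistor space. After a constant rescaling of the metric, they have the following properties.

**(T1)** At each point of $M$, $x(\zeta)$ is a real quartic. For all but finitely many $\zeta$, the map $(x,z,Q)$ identifies $(M,I_\zeta)$ with the surface
$$xz^2-2z\prod_l(ir_l)-Q^2=\frac1x\Big(\prod_l(x-r_l^2)-\prod_l(-r_l^2)\Big).$$
Consequently, for $\eta^2=x(\zeta)$, the function $\xi(\zeta,\eta)=xz-\prod_l(ir_l)+\eta Q$ satisfies
$$\xi(\zeta,\eta)\,\xi(\zeta,-\eta)=\prod_l(x-r_l^2).$$

**(T2)** The symplectic form is
$$\omega(\zeta)=i\,d\Big(\frac1{2\eta}\log\frac{\xi(\zeta,\eta)}{\xi(\zeta,-\eta)}\Big)\wedge dx(\zeta).$$

**(T3)** The real structure gives, with a constant $\epsilon$ of modulus one,
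$$\overline{\xi(-1/\bar\zeta,\ \bar\eta/\bar\zeta^2)}=\epsilon\,\zeta^{-2k}e^{2\alpha\eta/\zeta}\,\xi(\zeta,\eta).$$

These properties do not specify which quartics occur or how $\xi$ depends on them. That is what remains to be computed.

### The constraint and the coefficients

Fix $r_1,\dots,r_k$ and $\alpha$. Call a real quartic $x$ *generic* if the distinct polynomials among $x,\ x-r_1^2,\dots,x-r_k^2$ have degree four, have simple roots, and are pairwise coprime.

For generic $x$, the curve $E:\eta^2=x(\zeta)$ has genus one and two points $\infty_\pm$ at infinity. It carries the involutions
$$\iota(\zeta,\eta)=(\zeta,-\eta),\qquad\tau(\zeta,\eta)=(-1/\bar\zeta,\,-\bar\eta/\bar\zeta^2).$$
Let $u=\int d\zeta/2\eta$, measured from a branch point, and let $\pm u_\infty$ be its values at $\infty_\pm$. Since $\tau^*du=-\overline{du}$, the period lattice $\Lambda$ is invariant under conjugation. Let $2\varpi$ be its least positive real element and $\zeta_W$ its Weierstrass zeta-function. Put
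$$\eta_W=\zeta_W(\varpi)\in\mathbb R,\qquad Z(u)=\tfrac12\big(\zeta_W(u-u_\infty)+\zeta_W(u+u_\infty)\big).$$

The roots of $\prod_l(x-r_l^2)$ form $2k$ pairs $\{a,-1/\bar a\}$. A *marking* consists of one root $a$ from each pair, a point $P_a\in E$ above it, a value $u_a$ of $u$ at $P_a$, and one integer $N$. A marking extends continuously to nearby quartics and defines
$$F=2\Big(\sum_a\operatorname{Re}u_a-N\varpi-\alpha\Big).\tag{7}$$

The classical $SL_2$-invariants of $x$ are
$$g_2=4x_2x_{-2}-x_1x_{-1}+\tfrac13x_0^2,$$
$$g_3=\tfrac83x_2x_0x_{-2}+\tfrac13x_1x_0x_{-1}-x_2x_{-1}^2-x_1^2x_{-2}-\tfrac2{27}x_0^3,$$
and the discriminant is $\Delta=4g_2^3-27g_3^2$. For $p\in\mathcal P_4$, let $L_p\in\mathcal P_3$ take the value $\partial_pe=-p(e)/x'(e)$ at each root $e$ of $x$. Define
$$A(p)=\frac{2g_2^2\,\partial_pg_2-9g_3\,\partial_pg_3}{\Delta},\qquad B(p)=\frac{9g_3\,\partial_pg_2-6g_2\,\partial_pg_3}{\Delta},\qquad C(p,a)=\frac{\partial_pa-L_p(a)}{2\eta(P_a)} .$$
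If $\eta(P_a)=0$, which happens only when some $r_l=0$, set $C(p,a)=0$. The coefficients used in [I] are
$$A_m=(-1)^mA(\zeta^{2+m}),\qquad B_m=(-1)^mB(\zeta^{2+m}),\qquad C_m(a)=C(\zeta^{2-m},a).$$

**Theorem 2.**

(a) *For every marking, $F$ is admissible. On the hypersurface $\sum_a\operatorname{Re}u_a=\alpha+N\varpi$ its gradient is*
$$h_m=-\alpha A_m+B_m\Big[\sum_a\operatorname{Re}Z(u_a)-N\eta_W\Big]+\sum_a\Big[(-1)^mC_{-m}(a)+\overline{C_m(a)}\Big].\tag{8}$$
*Hence (3), (4) and (8) define a hyperkähler structure on $\Sigma=\{F=0,\ D\ne0\}$.*

(b) *Let $M$ be an ALE or ALF gravitational instanton of type $D_k$. The set $M^\circ$ where $x$ is generic is open and dense. Near each point of $M^\circ$ there is a marking for which $x$ is a local diffeomorphism to $\Sigma$. It identifies the metric and symplectic forms of $M$ with those of (a).*

*The root $a$ in each pair may be chosen freely. The point $P_a$ is then the zero of $\xi$ above $a$, and $N$ is determined by $F=0$.*

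This is Proposition 3 of [I]. That paper uses shifted variables satisfying
$$\operatorname{Re}\mathfrak u_a=\operatorname{Re}u_a-\tfrac12n_a\varpi,\qquad\operatorname{Re}\mathfrak Z(u_a)=\operatorname{Re}Z(u_a)-\tfrac12n_a\eta_W,$$
where the $2k$ integers $n_a$ are odd. With the integer $n'=N-\frac12\sum_an_a$, our constraint and (8) become its two formulas. The discussion preceding that proposition suggests a value of $n'$ by a decoupling heuristic. We neither use nor assert that value: here the integer is read off from the point of $M$.

## 4. Proof of Theorem 2

### Step 1. $F$ is an abelian integral, and is admissible

Let $\Gamma$ be an integral 1-chain on $E$ with
$$\partial\Gamma=\sum_a(P_a-\tau P_a).\tag{9}$$
Since $\tau$ permutes the branch points, $u\circ\tau=c-\bar u$ with $2c\in\Lambda$. There are $2k$ roots $a$, so
$$\int_\Gamma du\equiv2\sum_a\operatorname{Re}u_a\pmod\Lambda .$$
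We can therefore arrange that
$$F=\int_\Gamma du-2\alpha\tag{10}$$
in either of two ways. Given $N$, add a suitable cycle to $\Gamma$. Given $\Gamma$ with $\int_\Gamma du$ real, choose $N$ suitably. When $x$ moves and $\Gamma$ is deformed with it, the two sides of (10) differ by a continuously varying period, so (10) persists.

We take $\Gamma$ to avoid $\infty_\pm$ and the branch points. If some $r_l=0$, first replace $\Gamma$ by $\frac12(\Gamma-\iota\Gamma)$. This removes the endpoints at branch points and does not change the integral of any $\iota$-odd differential.

Write $t$ for the coordinate $\zeta$ under an integral sign. We have $\partial_p(du)=-\frac{p}{2x}du$, and a root $a$ of $x-r_l^2$ satisfies $\partial_pa=-p(a)/(x-r_l^2)'(a)$. So for every rational function $\varphi(t)$ without poles on $\Gamma$,
$$\partial_p\int_\Gamma\varphi\,du=\hat\ell(\varphi p),\qquad\text{where}\quad\hat\ell(\psi)=-\int_\Gamma\frac{\psi\,du}{2x}-\Big[\frac{\psi}{2\eta\,(x-r_l^2)'}\Big]_{\partial\Gamma}.\tag{11}$$
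At each endpoint, $l$ is the index for which $x-r_l^2$ vanishes.

Taking $\varphi=1$ shows that $\hat\ell$ extends $\ell$. Now write $\partial_j=\partial_{t^j}$ and $J=\int_\Gamma t\,du$. Taking $\varphi=t$ gives $\partial_jJ=\partial_{j+1}F$ for $0\le j\le3$. Hence $\partial_i\partial_{j+1}F=\partial_{i+1}\partial_jF$ for $0\le i,j\le3$, and $F$ is admissible.

### Step 2. Two residues identify the instanton

Fix a point of $M^\circ$. By (T1), $\xi$ has exactly one zero on $E$ above each root of $\prod_l(x-r_l^2)$. These zeros are simple, and there are no others on the affine curve. By (T3) they are permuted by $\iota\tau$, so they are the points $P_a$ and $\iota\tau P_a$. Thus
$$f=\xi\Big/\prod_a(t+1/\bar a)$$
has divisor $\sum_a(P_a-\tau P_a)$ on the affine curve.

A real quartic of degree four does not vanish at $0$, so $\xi\neq0$ above $t=0$. Then (T3) gives, near $\infty_\pm$,
$$\log f=-2\alpha\,\eta/t+\text{a holomorphic function}.$$

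Cut $E$ into a disc along a graph that contains the zeros and poles of $f$ and avoids $\infty_\pm$ and any remaining branch points. On the disc, $\log f$ has a meromorphic branch. Along each oriented edge, its left value minus its right value is $2\pi i$ times an integer. Let $\Gamma$ be the sum of the edges weighted by these integers. The monodromy of $\log f$ around each vertex shows that $\Gamma$ satisfies (9).

For a meromorphic differential $\vartheta$ without poles on the graph, the residue theorem on the disc gives
$$\int_\Gamma\vartheta=\sum\operatorname{Res}(\vartheta\log f).\tag{12}$$
The logarithmic singularities at the vertices contribute nothing.

First take $\vartheta=du$. The only poles are $\infty_\pm$. There the polar part is $-\alpha\,dt/t$, with residue $\alpha$.

Next take $\vartheta=du/(t-\zeta)$, with $\zeta$ off the projection of the graph and $x(\zeta)\ne0$. This differential vanishes at $\infty_\pm$, so the only poles are the two points above $\zeta$. We obtain
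$$\int_\Gamma du=2\alpha,\qquad\int_\Gamma\frac{du}{t-\zeta}=\frac1{2\eta}\log\frac{\xi(\zeta,\eta)}{\xi(\zeta,-\eta)}.\tag{13}$$
These identities also hold at nearby points of $M$, because the graph deforms continuously and its integer weights stay constant.

By Step 1, the first identity gives an integer $N$ for which $F(x)=0$ near our point. Insert the second identity in (T2) and apply (11):
$$\omega(\zeta)=i\,\hat\ell_t\Big(\frac{dx(t)}{t-\zeta}\Big)\wedge dx(\zeta)=i\,\ell_t\Big(\frac{dx(t)\wedge dx(\zeta)}{t-\zeta}\Big).$$
The first and last expressions are polynomial in $\zeta$, so they agree for all $\zeta$. Thus the symplectic forms of $M$ are the pull-backs of (2).

Since $\omega_3$ is nondegenerate, $x$ is an immersion and $\ell\ne0$. So $dx$ identifies the complexified tangent space with $\ker\ell$.

Suppose $D=0$. Then $\ell(c\,\mathcal P_2)=0$ for some nonzero $c\in\mathcal P_2$. On any two vectors of $c\,\mathcal P_2$, the fraction in (2) equals $c(t)$ times a polynomial of degree at most one in $t$. So $\omega_3$ vanishes on a three-dimensional subspace of $\ker\ell$, contradicting nondegeneracy.

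Hence $D\neq0$. Since $\omega$ determines $g$, this proves (b), apart from the density of $M^\circ$.

### Step 3. The gradient of $F$

**Lemma.** *For $p\in\mathcal P_4$, write $A=A(p)$ and $B=B(p)$. Then*
$$p=\big(A+\tfrac16Bx''+2L_p'\big)\,x-L_p\,x',\tag{14}$$
$$dZ=-\tfrac16x''\,du.\tag{15}$$

*Proof.* Identity (14) is linear in $p$. It holds by substitution in each row of the following table.

| $p$ | $L_p$ | $(A,B)$ |
|---|---|---|
| $x$ | $0$ | $(1,0)$ |
| $2L'x-Lx'$, with $L\in\mathcal P_2$ | $L$ | $(0,0)$ |
| $\frac43xx''-x'^2$ | $x'$ | $(0,-4)$ |

The middle column is read off at the roots of $x$. For the last column, the first row follows from homogeneity of $g_2,g_3$. The second row is the infinitesimal $SL_2$-action, which fixes $g_2,g_3$.

The third row is the Hessian covariant of $x$. So we may use $SL_2(\mathbb C)$ to put $x=\zeta^3-g_2\zeta-g_3$. Then
$$p=-\zeta^4-2g_2\zeta^2-8g_3\zeta-g_2^2,\qquad\partial_pg_2=12g_3,\qquad\partial_pg_3=\tfrac83g_2^2,$$
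which gives $(A,B)=(0,-4)$.

The last two columns show that these $1+3+1$ directions are independent. They therefore span $\mathcal P_4$, and (14) follows.

For (15), translate $\zeta$ so that $x=s^2\zeta^4+c\zeta^2+\cdots$. At $\infty_\pm$ we then have $\eta=\pm(s\zeta^2+c/2s)+O(\zeta^{-1})$. The function $\frac16x''+2s\eta$ has its only pole at $\infty_+$, and there
$$\tfrac16x''+2s\eta=4s^2\zeta^2+\tfrac43c+O(\zeta^{-1}),\qquad u-u_\infty=-\frac1{2s\zeta}\Big(1-\frac{c}{6s^2\zeta^2}+O(\zeta^{-3})\Big).$$
So the function is $(u-u_\infty)^{-2}+O(u-u_\infty)$, and must equal $\wp(u-u_\infty)$. Applying $\iota$ and adding gives $\wp(u-u_\infty)+\wp(u+u_\infty)=\frac13x''$. Since $\zeta_W'=-\wp$, this is (15). ∎

On the family of affine curves $\eta^2=x(\zeta)$, consider the vector field $X=\partial_p+L_p(\zeta)\,\partial_\zeta$. By (14),
$$X\eta=\frac{p+L_px'}{2\eta}=\tfrac12\big(A+\tfrac16Bx''+2L_p'\big)\,\eta .$$
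So $X$ is regular at the branch points and tangent to the locus $\eta=0$. Also
$$\partial_\zeta(Xu)=X\Big(\frac1{2\eta}\Big)+\frac{L_p'}{2\eta}=-\frac12\Big(A+\frac16Bx''\Big)\frac1{2\eta}.$$
Integrate from the base branch point, where $u$, $Z(u)$ and $Xu$ all vanish. By (15),
$$Xu=-\tfrac12Au+\tfrac12BZ(u).$$

The velocity of $P_a$ differs from $X$ by $(\partial_pa-L_p(a))\,\partial_\zeta$, and the velocity of a branch point equals $X$. The point $u=\varpi$ is a branch point, and $Z(\varpi)=\eta_W$. Hence
$$\partial_pu_a=-\tfrac12Au_a+\tfrac12BZ(u_a)+C(p,a),\qquad\partial_p\varpi=-\tfrac12A\varpi+\tfrac12B\eta_W .$$

For real $p$, both $A$ and $B$ are real. Differentiating (7) and using $F=0$ gives
$$\ell(p)=-\alpha A(p)+B(p)\Big[\sum_a\operatorname{Re}Z(u_a)-N\eta_W\Big]+\sum_a\Big[C(p,a)+\overline{C(p^\dagger,a)}\Big].$$
Both sides are complex-linear in $p$, so this holds for all $p\in\mathcal P_4$. Take $p=(-1)^m\zeta^{2+m}$. Then $p^\dagger=\zeta^{2-m}$ and $\ell(p)=h_m$, and we get (8). With Step 1 and Theorem 1, this proves (a).

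### Step 4. Generic points are dense

The coefficients of $x$ are real-analytic on the connected manifold $M$. It suffices to show that none of the finitely many equations describing non-generic quartics holds identically.

A drop in degree, or a common root of two of the quartics, prescribes the value of $x(\zeta)$ at one of finitely many fixed $\zeta$. No $x(\zeta)$ is constant on $M$, by (T2).

It remains to exclude that $y=x$, or $y=x-r_l^2$, has a multiple root at every point of $M$. Roots come in antipodal pairs, so $y$ would take values in the closed cone
$$\mathcal C=\{\pm r^2:\ r\text{ a real quadratic}\}.$$
For general $\zeta_0$, each fibre of $x$ on the surface in (T1) contains a point with $Q\neq0$, and there $dx\ne0$. So at some point of $M$ the holomorphic function $y(\zeta_0)$ vanishes and $dy(\zeta_0)$ has real rank two.

If the polynomial $y$ is nonzero at that point, then nearby $y=\pm r^2$ with $r$ smooth. At the point itself $dy(\zeta_0)=\pm2r(\zeta_0)\,dr(\zeta_0)=0$, a contradiction.

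If $y$ is zero there, the image of $dy$ lies in $\mathcal C$, so $\mathcal C$ contains a real plane. This is impossible, since a punctured plane is connected and $-1$ exchanges the two components of $\mathcal C\setminus\{0\}$.

So $M^\circ$ is open and dense. ∎

## References

[CC] G. Chen and X. Chen, *Gravitational instantons with faster than quadratic curvature decay (II)*, J. Reine Angew. Math. 756 (2019); arXiv:1508.07908.

[CH] S. A. Cherkis and N. J. Hitchin, *Gravitational instantons of type $D_k$*, Comm. Math. Phys. 260 (2005), 299–317.

[CK] S. A. Cherkis and A. Kapustin, *Singular monopoles and gravitational instantons*, Comm. Math. Phys. 203 (1999), 713–728.

[DM] M. Dunajski and L. J. Mason, *Twistor theory of hyper-Kähler metrics with hidden symmetries*, J. Math. Phys. 44 (2003); arXiv:math/0301171.

[H1] N. J. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987), 59–126.

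[H2] N. J. Hitchin, *The central sphere of an ALE space*, Q. J. Math. 72 (2021); arXiv:2008.05915.

[H3] N. J. Hitchin, *ALE spaces and nodal curves*, Q. J. Math. 76 (2025), 337–347.

[I] R. A. Ionaş, *Gravitational instantons of type $D_k$ and a generalization of the Gibbons-Hawking Ansatz*, arXiv:1611.09939.

[IR] I. T. Ivanov and M. Roček, *Supersymmetric σ-models, twistors, and the Atiyah–Hitchin metric*, Comm. Math. Phys. 182 (1996), 291–302.

[K] P. B. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients* and *A Torelli-type theorem for gravitational instantons*, J. Differential Geom. 29 (1989), 665–683 and 685–697.

[LR] U. Lindström and M. Roček, *New hyperkähler metrics and new supermultiplets*, Comm. Math. Phys. 115 (1988), 21–29.
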